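\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumitem}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\br}{\mathbb R}
\newcommand{\bt}{\mathbb T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Aw}{\mathcal A_w}
\newcommand{\sK}{\mathsf K}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{\,{\rm d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sech}{sech}

\title[Attractors for systems of Navier-Stokes type]
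{Noncompact and infinite-dimensional attractors for autonomous systems of Navier-Stokes type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a parabolic system on the three-dimensional torus, with constant coefficients and a constant force, whose nonlinearity is local and bilinear and has the scaling and the cancellation property of the Navier-Stokes nonlinearity. The system has a smooth ancient solution that concentrates a positive amount of energy at a point. As a result, it has no compact attracting set in the energy space, and its Leray-Hopf solutions do not generate a multivalued semiflow. Moreover, its weak global attractor has infinite topological dimension. For a second constant force, infinite dimension occurs already among solutions that satisfy the energy equality. The corresponding questions for the Navier-Stokes equations themselves are not settled here.
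\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\noindent A viscous fluid driven by a steady force is described by an autonomous equation
\begin{equation}\label{eq:abstract}
u_t+Au+B(u,u)=g,\qquad \langle B(w,u),u\rangle=0,
\end{equation}
where $A$ is a positive operator of second order and $B$ is bilinear and of first order. In two space dimensions this structure leads to a semigroup with a compact, finite-dimensional global attractor. In three dimensions it provides only Leray-Hopf weak solutions, and this case has been a main motivation for the theories of attractors without uniqueness \cite{Ball,CV,CZK,MV,Sell}. The bounded complete Leray-Hopf solutions form an attractor in the \emph{weak} topology of the energy space $H$ \cite{FT}. Three questions have been at the center of the subject since then (see the survey \cite{Zelik} for background).
\begin{enumerate}[label=(Q\arabic*)]
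\item\label{Q1} Is there a compact global attractor in the norm topology of $H$?
\item\label{Q2} Do the Leray-Hopf solutions generate a multivalued semiflow?
\item\label{Q3} Is the weak attractor finite-dimensional?
\end{enumerate}

The known answers are conditional. Ball \cite{Ball} proved that the solutions form a generalized semiflow exactly when they are all continuous in $H$ for positive times, and that a global attractor then exists. For \ref{Q1}, continuity of the solutions on the weak attractor is enough \cite{CF,Rosa}; see \cite{CK} for the pullback version. Invariant sets that are bounded in $H^1$ have finite dimension \cite{CFT}. On the abstract side, Coti Zelati and Kalita \cite{CZK} showed that no continuity of the solution maps is needed: a dissipative multivalued semiflow has a minimal compact attracting set if and only if it is asymptotically compact. It remains to decide whether the structure of \eqref{eq:abstract} forces any of these properties.

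Much has recently been learned about the Navier-Stokes initial value problem. Leray-Hopf solutions need not be unique \cite{ABC,HWY}, and blow-up with a smooth time-dependent force has been reported in \cite{OpenAI}, see also \cite{LR}. Energy jumps were obtained in \cite{CL} for time-dependent forces just outside the Leray-Hopf class. To our knowledge, none of these works places a singularity on the attractor of a steadily forced flow. Among model equations, blow-up is known for dyadic systems \cite{Ches}, for Tao's nonlocal averaged equation \cite{TaoAv}, and for a local quadratic system in high dimension \cite{PS}. For the complex Ginzburg-Landau equation there are results on blow-up \cite{DF} and on non-uniqueness \cite{DS}, but its nonlinear damping gives the energy equality and a compact attractor.

In this article we show that all three questions have a negative answer for a three-dimensional system of the form \eqref{eq:abstract}. The system is autonomous and local, and its coefficients and force are constant. Its nonlinearity is the Navier-Stokes one with matrix coefficients, so the Leray-Hopf theory applies to it, including the local energy inequality. We know of no earlier example of this kind for any of \ref{Q1}--\ref{Q3}.

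Our system is not the Navier-Stokes system. It has a large number of components, it has no pressure, it does not conserve momentum, and a linear friction replaces the zero-mean condition. The result shows that a positive answer for the Navier-Stokes equations would have to use more than bilinearity, locality, scaling and the local energy balance.

The proof first builds an explicit singular solution together with an equation that it solves. Fitting an equation to a prescribed solution, and absorbing an energy surplus by oscillations in the manner of Nash \cite{Nash}, follows the work of Tao on supercritical wave systems \cite{TaoWave}. There the nonlinearity can be chosen among smooth functions, whereas ours must be bilinear. We achieve this with tensor powers, an idea related to the embeddings of ordinary differential equations into quadratic conservative systems in \cite{TaoEuler,TdL}. The singular solution then drives further components. One of them is compressed to a point. Another grows out of the singularity, as in the instability scenario of Jia and \v Sver\'ak \cite{JS}. The release of concentrated energy used for \ref{Q2} has precedents in \cite{Merle,Topping}.

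\subsection{Plan of the article}
Section \ref{sec:setting} introduces the class of systems and states the main theorems. In Section \ref{sec:algebra} we construct an algebra of singular functions and solve the local energy balance in it exactly. Section \ref{sec:closure} turns this balance into a bilinear system. Energy concentration and the answers to \ref{Q1} and \ref{Q2} are the subject of Section \ref{sec:conc}, and Section \ref{sec:dim} deals with \ref{Q3}.

\section{Systems of Navier-Stokes type}\label{sec:setting}

\noindent Let $\bt^3=(\br/2\pi\mathbb Z)^3$, which we identify with $[-\pi,\pi)^3$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the scalar product of $L^2$, and set
$$
H=L^2(\bt^3;\br^n),\qquad V=H^1(\bt^3;\br^n),\qquad \|u\|_V^2=\|\nabla u\|^2+\|u\|^2 .
$$
Throughout, $\cL=\partial_t-\Delta+1$.

\begin{definition}
A bilinear operator $B$ is \emph{of Navier-Stokes type} if
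\begin{equation}\label{eq:B}
B(w,u)=\sum_{j=1}^3\Big(T_j(w)\partial_ju+\tfrac12T_j(\partial_jw)u+K_j(\partial_jw)u\Big),
\end{equation}
where the $T_j$ are linear maps from $\br^n$ to the symmetric $n\times n$ matrices, and the $K_j$ are linear maps from $\br^n$ to the antisymmetric ones.
\end{definition}

For $n=3$, both $(w\cdot\nabla)u+\frac12(\dv w)u$ and $({\rm curl}\,w)\times u$ are of this type. These are the two standard skew-symmetric forms of the Navier-Stokes nonlinearity. In general,
\begin{equation}\label{eq:cancel}
B(w,u)\cdot u=\frac12\sum_j\partial_j\big(T_j(w)u\cdot u\big),
\end{equation}
so that $(B(w,u),u)=0$. Given a constant vector $g\in\br^n$, we consider
\begin{equation}\label{eq:main}
u_t-\Delta u+u+B(u,u)=g\qquad\text{on }\bt^3 .
\end{equation}

\subsection{Leray-Hopf solutions and the weak attractor}

\begin{definition}
A \emph{Leray-Hopf solution} on an interval $I$ is a distributional solution $u\in C_w(I;H)\cap L^2_{loc}(I;V)$ of \eqref{eq:main} such that
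\begin{equation}\label{eq:EI}
\frac12\|u(t)\|^2+\int_s^t\|u\|_V^2\le\frac12\|u(s)\|^2+\int_s^t(g,u)
\end{equation}
for almost every $s\in I$ and every $t\ge s$ in $I$. It is \emph{suitable} if, in the sense of distributions,
\begin{equation}\label{eq:LEI}
\frac12(\partial_t-\Delta)|u|^2+|\nabla u|^2+|u|^2+\frac12\sum_j\partial_j\big(T_j(u)u\cdot u\big)\le g\cdot u .
\end{equation}
\end{definition}

Let $S(t;u_0)$ be the set of values at time $t$ of the Leray-Hopf solutions on $[0,\infty)$ that start from $u_0$ and satisfy \eqref{eq:EI} also for $s=0$. For a set of data, $S(t;\cdot)$ is defined by taking unions. We use two classical facts, whose proofs are the same as for the Navier-Stokes equations.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} \emph{Existence.} Every $u_0\in H$ gives rise to such a solution, and each of them is bounded in $H$. For existence one mollifies the first argument of $B$, which preserves \eqref{eq:cancel}, and passes to the limit by the Aubin-Lions lemma.
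\item\label{F2} \emph{Weak-strong uniqueness.} Such a solution coincides with a smooth solution $u$ having the same datum, as long as the latter exists. This follows from the relative energy inequality and the bound $|(B(w,u),w)|\le C\|u\|_{C^1}\|w\|\|w\|_V$.
\end{enumerate}
As in \cite{CF,FT}, the \emph{weak global attractor} is
$$
\Aw=\big\{u(0): u\text{ is a Leray-Hopf solution on $\br$, bounded in }H\big\}.
$$
The arguments of those papers show that $\Aw$ is weakly compact and attracts bounded sets weakly. We shall only need its definition. A set $\mathcal K\subset H$ \emph{attracts} a set $\mathcal B$ if the Hausdorff semidistance in $H$ from $S(t;\mathcal B)$ to $\mathcal K$ tends to zero as $t\to\infty$. A \emph{$k$-cell} is a subset of $H$ homeomorphic to the closed unit ball of $\br^k$.

\subsection{Main results}

\begin{theorem}\label{thm:main}
There exist $n$, an operator $B$ of Navier-Stokes type and $g\in\br^n$ such that \eqref{eq:main} has a suitable Leray-Hopf solution $u$ on $\br$ with the following properties. It is bounded in $H$ and smooth for $t\ne0$, each of its derivatives is bounded for $t\le-1$, and
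\begin{equation}\label{eq:concentration}
\liminf_{t\uparrow0}\int_{|x|\le|t|^{6/13}}|u(x,t)|^2\dd x>0 .
\end{equation}
Furthermore:
\begin{enumerate}
\item $\Aw$ is not compact in $H$, and no compact subset of $H$ attracts the bounded set $\{u(t):t\le-1\}$.
\item For all small $t>0$,
$$
S(1+t;u(-1))\not\subset S\big(t;S(1;u(-1))\big).
$$
Thus $S$ is not a multivalued semiflow, even in the non-strict sense.
\item The set $S(1;u(0))$ is contained in $\Aw$ and contains a $k$-cell for every $k$.
\end{enumerate}
\end{theorem}

The weak and strong topologies agree on a cell. Hence (3) shows that $\Aw$ has infinite covering dimension in both, and so infinite Hausdorff and fractal dimension. The nonexistence of a compact attracting set in (1) is proved with classical solutions only, so no other choice of the class of weak solutions can restore it. The next theorem shows that infinite dimension does not depend on a loss of energy.

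\begin{theorem}\label{thm:second}
For the same $B$ there is a second constant force with the following property. Consider the solutions of \eqref{eq:main} on $(-\infty,1]$ that are bounded and continuous in $H$, are smooth for $t\neq0$, and satisfy \eqref{eq:EI} and \eqref{eq:LEI} with equality. The set of their values at time $1$ contains a $k$-cell for every $k$.
\end{theorem}

All the solutions we construct have one singular time, and we handle it with the following lemma.

\begin{lemma}\label{lem:glue}
Let $0$ be an interior point of an interval $I$, and let $u\in C_w(I;H)$ be a smooth solution of \eqref{eq:main} for $t\ne0$. Assume that
\begin{equation}\label{eq:glue}
\limsup_{t\downarrow0}\int\chi|u(t)|^2\dd x\le\liminf_{t\uparrow0}\int\chi|u(t)|^2\dd x
\end{equation}
for every continuous $\chi\ge0$ on $\bt^3$. Then $u$ is a suitable Leray-Hopf solution on $I$. If $u\in C(I;H)$, then \eqref{eq:EI} and \eqref{eq:LEI} are equalities.
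\end{lemma}

\begin{proof}
The function $u$ is locally bounded in $H$, so the energy identity on each side of $t=0$ gives $u\in L^2_{loc}(I;V)$. Hence $B(u,u)$ and $|u|^3$ are locally integrable. Test the equation and the local energy identity on $\{|t|>\eps\}$, and let $\eps\to0$. For the equation, the boundary terms cancel by weak continuity. For the energy, they have the required sign by \eqref{eq:glue}, and they cancel if $u\in C(I;H)$. Finally, \eqref{eq:EI} with $t=0$ follows from the weak lower semicontinuity of the norm.
\end{proof}

\section{An exact energy balance}\label{sec:algebra}

\noindent In this section and the next, functions are defined on $(\bt^3\times\br)\setminus\{(0,0)\}$. A vector or a matrix is said to belong to a space of functions if all its entries do. Tensor products are real and carry the Euclidean norm.

\subsection{Slow functions and fast phases}
Set
\begin{gather*}
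\tau=\tanh t,\qquad \sigma=(\sin x_1,\sin x_2,\sin x_3),\\
X=(\sigma,\,1-\cos x_1,\,1-\cos x_2,\,1-\cos x_3)\in\br^6,\\
r=\big(|X|^{14}+\tau^6\big)^{1/84},\qquad \xi=r^{-6}X,\qquad \eta=r^{-14}\tau,\qquad \varrho=r^{-8}.
\end{gather*}
Near the origin, lengths scale like $r^6$ and times like $r^{14}$. The solution to be constructed has size $\varrho$. Let $\cP_0$ be the unital real algebra generated by $r$, $\xi_1,\dots,\xi_6$, $\eta$ and $\sech t$. It contains $\sin x_j$, $\cos x_j$ and $\tau$. For $j=1,2,3$ we have
\begin{gather}
|\xi|^{14}+\eta^6=1,\qquad \xi_{j+3}=\tfrac12r^6(\xi_j^2+\xi_{j+3}^2),\label{eq:sphere}\\
\frac{\partial_jr}{r}=\frac16\,r^{-6}|\xi|^{12}\xi_j,\qquad \frac{\partial_tr}{r}=\frac1{14}\,r^{-14}\eta^5(1-\tau^2).\label{eq:dr}
\end{gather}
Differentiating the generators, we find for every integer $a$ that
\begin{equation}\label{eq:slow}
\partial_j(r^a\cP_0)\subset r^{a-6}\cP_0,\qquad \partial_t(r^a\cP_0)\subset r^{a-14}\cP_0 .
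\end{equation}

We also need oscillations at the viscous length $r^7$. Define the phases
$$
\varphi_0=0,\quad \varphi_1=r^{-7}\sin x_1,\quad\varphi_2=r^{-7}\sin x_2,\quad\varphi_3=x_1,\quad\varphi_4=x_2,\quad\varphi_5=r^{-1}.
$$
They satisfy $\nabla\varphi_\alpha\in r^{-7}\cP_0$ and $\partial_t\varphi_\alpha\in r^{-15}\cP_0$. For $j=1,2$, with $\mathbf e_j$ the coordinate vectors, we have $r^7(\nabla\varphi_j-7\xi_j\nabla\varphi_5)=\cos x_j\,\mathbf e_j$. Multiply this by $\cos x_j$ and add $r^{12}\xi_j^2\nabla\varphi_{j+2}=\sin^2x_j\,\mathbf e_j$. We obtain $a_{j\alpha}\in\cP_0$ such that
\begin{equation}\label{eq:inverse}
\sum_\alpha a_{j\alpha}\,r^7\nabla\varphi_\alpha=\mathbf e_j,\qquad j=1,2 .
\end{equation}
For an integer $N\ge1$, consider the unit vector
$$
\Xi_N=6^{-1/2}\big(\e^{iN\varphi_\alpha}\big)_{\alpha=0}^5\in\mathbb C^6=\br^{12},\qquad \Xi=\Xi_1 .
$$
Then
\begin{equation}\label{eq:theta}
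|\nabla\Xi_N|^2=N^2r^{-14}\theta,\qquad \theta=\frac16\sum_\alpha|r^7\nabla\varphi_\alpha|^2\in\cP_0 .
\end{equation}
By \eqref{eq:inverse}, $\theta$ does not vanish. We let $\cP$ be the algebra generated by $\cP_0$ and $1/\theta$. The inclusions \eqref{eq:slow} hold for $\cP$ as well.

\subsection{Sums of squares}
Write $f\preceq h$ if $h-f$ is a finite sum of squares of elements of $\cP$. This relation is preserved by addition and by multiplication by sums of squares. Recall also that a nonnegative real polynomial in one variable is a sum of two squares. The next lemma is the Archimedean property familiar from real algebraic geometry.

\begin{lemma}\label{lem:arch}
For every $f\in\cP$ there is a constant $C$ such that $f^2\preceq C$ and $\pm f\preceq C$. Moreover, $0\preceq1/\theta$.
\end{lemma}

\begin{proof}
Call $f$ \emph{dominated} if $f^2\preceq C$ for some $C$. In that case $\pm f\preceq(1+f^2)/2\preceq(1+C)/2$. The dominated elements form an algebra, because $(f+h)^2\preceq2f^2+2h^2$ and $f^2h^2\preceq Ch^2$. If $f^{2m}\preceq C$ for some $m\ge1$, then $f$ is dominated, since $f^2\preceq1+f^{2m}$.

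By \eqref{eq:sphere}, $\xi_i^{14}\preceq1$ and $\eta^6\preceq1$. The functions $\sin x_j$, $\cos x_j$, $\tau$ and $\sech t$ are dominated, since $\sin^2x_j+\cos^2x_j=\tau^2+\sech^2t=1$. As $r^{84}$ is a polynomial in them, $r$ is dominated too. This covers $\cP_0$.

Lagrange's identity and \eqref{eq:inverse} now give
$$
1=\Big(\sum_\alpha a_{1\alpha}r^7\partial_1\varphi_\alpha\Big)^2\preceq6\theta\sum_\alpha a_{1\alpha}^2\preceq C\theta .
$$
Both $\theta^{-2}$ and $\theta^{-1}=\theta\,\theta^{-2}$ are sums of squares. Multiplying by them, we get $\theta^{-2}\preceq C\theta^{-1}\preceq C^2$.
\end{proof}

Let $y$ be the vector of generators of $\cP$. By the lemma, $1+|y|^2+|q|^2=C$ for some vector $q\in\cP$ and some constant $C$. Hence
$$
\Phi=C^{-1/2}(1,y,q)
$$
is a unit vector whose entries generate $\cP$, and one of these entries is a nonzero constant. Let $\cR$ be the algebra generated by $\cP$ and the entries of $\Xi$, and put
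$$
\Theta=\Phi\otimes\Xi .
$$
Since $\Xi$ also has a nonzero constant entry, $\Theta$ has the same properties with respect to $\cR$. Consequently, \emph{every finite-dimensional subspace of $\cP$ (respectively of $\cR$) lies in the linear span of the entries of $\Phi^{\otimes k}$ (respectively of $\Theta^{\otimes k}$) for all large $k$}. All elements of $\cR$ are bounded, and
\begin{equation}\label{eq:fast}
\partial_j(r^a\cR)\subset r^{a-7}\cR,\qquad \partial_t(r^a\cR)\subset r^{a-15}\cR .
\end{equation}

\subsection{The balance}
For a vector function $W$, put $\cE(W)=W\cdot\cL W$. This quantity is additive over blocks of components. If $\Psi$ is a unit vector function, then $\Psi\cdot\partial\Psi=0$ for every first derivative, and therefore
\begin{equation}\label{eq:tensor}
\cE(W\otimes\Psi)=\cE(W)+|W|^2|\nabla\Psi|^2,\qquad |\nabla(\Psi^{\otimes m})|^2=m|\nabla\Psi|^2 .
\end{equation}
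We set aside the following amount of energy for use in Section \ref{sec:closure}:
$$
\Lambda=\cE(\varrho)+\varrho^2\big(|\nabla\Xi|^2+2|\nabla\Theta|^2\big).
$$
Since $|\nabla\Theta|^2=|\nabla\Phi|^2+|\nabla\Xi|^2$, we have $\Lambda\in r^{-30}\cP$.

\begin{proposition}\label{prop:balance}
There are a vector $W\in\varrho\cR$ whose first entry is the constant $1$, a vector field $J\in\varrho^3\cP$ and a constant $\gamma$ such that
\begin{equation}\label{eq:balance}
\cE(W)+\Lambda+\dv J=\gamma .
\end{equation}
\end{proposition}

\begin{proof}
We first produce a surplus of energy at the singularity, then make it positive everywhere, and finally dissipate it exactly.

\medskip

\noindent\emph{Step 1.} For elements of $r^a\cP$, write $\equiv$ for equality modulo $r^{a+1}\cP$. From \eqref{eq:sphere} and \eqref{eq:dr},
\begin{gather*}
\dv(\sigma r^{-16})\equiv\tfrac13r^{-16}(1+8\eta^6),\qquad \dv(\sigma r^{-30})\equiv r^{-30}(5\eta^6-2),\\
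\partial_t(\tau r^{-30})\equiv r^{-30}\big(1-\tfrac{15}7\eta^6\big).
\end{gather*}
Define
$$
e_0=7r^{-16}(1-\eta+8\eta^6),\qquad J_0=-21\,\sigma\,\partial_t(r^{-16})-3\,\sigma r^{-30}\in\varrho^3\cP .
$$
Then $e_0\equiv21\dv(\sigma r^{-16})-7\tau r^{-30}$, and so
$$
\partial_te_0+\dv J_0\equiv-7\,\partial_t(\tau r^{-30})-3\dv(\sigma r^{-30})\equiv-r^{-30}.
$$
The polynomial $1-\eta+8\eta^6$ is positive on $\br$. Hence $e_0=|P_0|^2$ for a vector $P_0\in\varrho\cP$ with two entries. Since $P_0\cdot(1-\Delta)P_0\in r^{-28}\cP$, we conclude that
\begin{equation}\label{eq:surplus}
2\cE(P_0)+\dv J_0\in-r^{-30}+r^{-29}\cP .
\end{equation}

\medskip

\noindent\emph{Step 2.} Let $P=\sqrt{2M}\,P_0$ and $J=MJ_0$, with $M>0$ to be chosen, and put
\begin{equation}\label{eq:h}
h=\gamma-1-\cE(P)-\dv J-\cE(\varrho)-\varrho^2|\nabla\Phi|^2-\Lambda .
\end{equation}
By \eqref{eq:surplus},
$$
r^{30}h=M-f_0-rf_1+\gamma r^{30},
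$$
where $f_0\in\cP$ is independent of $M$ and $\gamma$, and $f_1\in\cP$ is independent of $\gamma$. By Lemma \ref{lem:arch}, we can fix $M$ so that $f_0\preceq M-1$. For $\gamma$ large we then have
$$
rf_1\preceq\tfrac12+\tfrac12r^2f_1^2\preceq\tfrac12+Cr^2\preceq1+\gamma r^{30}.
$$
Thus $r^{30}h$ is a sum of squares, and so is $r^{30}h/\theta$. In other words,
\begin{equation}\label{eq:p}
h=r^{-30}\theta\,|p|^2\qquad\text{for some vector }p\in\cP .
\end{equation}

\medskip

\noindent\emph{Step 3.} The unit vector $\Phi_k=\big((1-1/k)^{1/2},\,k^{-1/2}\Phi^{\otimes k}\big)$ satisfies
$$
\cE(\varrho\Phi_k)=\cE(\varrho)+\varrho^2|\nabla\Phi|^2
$$
for every $k$, by \eqref{eq:tensor}. Fix $k$ so large that $p=\mathsf M\Phi_k$ for a constant matrix $\mathsf M$. Take an integer $N\geq1$ larger than the operator norm of $\mathsf M$, let $\mathsf M'=(I-N^{-2}\mathsf M^T\mathsf M)^{1/2}$, and define
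$$
Y=\big(\varrho\,\mathsf M'\Phi_k,\ N^{-1}\varrho\,p\otimes\Xi_N\big)\in\varrho\cR .
$$
By \eqref{eq:tensor}, \eqref{eq:theta} and \eqref{eq:p},
$$
\cE(Y)=\cE(\varrho\,\mathsf M'\Phi_k)+N^{-2}\cE(\varrho\,\mathsf M\Phi_k)+r^{-30}\theta|p|^2=\cE(\varrho\Phi_k)+h .
$$
In view of \eqref{eq:h} and $\cE(1)=1$, the vector $W=(1,P,Y)$ satisfies \eqref{eq:balance}.
\end{proof}

\section{From the energy balance to a bilinear system}\label{sec:closure}

\noindent The aim of this section is the following theorem.

\begin{theorem}\label{thm:driver}
Let $F$ be a finite subset of $\varrho\cR$. There exist $n_0$, an operator $B_0$ of Navier-Stokes type on $\br^{n_0}$, a constant $g_0\in\br^{n_0}$ and an $\br^{n_0}$-valued function $U\in\varrho\cR$ such that
$$
\cL U+B_0(U,U)=g_0\qquad\text{for }(x,t)\ne(0,0),
$$
and every element of $F$ is a linear combination, with constant coefficients, of the entries of $U$.
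\end{theorem}

\subsection{Rotations}
By a \emph{rotation} we mean a matrix function
$$
\Omega=\partial_1\sK_1+\partial_2\sK_2,
$$
where $\sK_1,\sK_2\in\varrho\cR$ are antisymmetric. We call the entries of $\sK_1$ and $\sK_2$ its \emph{coefficients}. If they are linear combinations of the entries of $U$, then $\Omega U$ has the form of the last term in \eqref{eq:B}. The next lemma shows that any term that does no work is produced by a rotation, provided the vector contains a multiple of $\varrho\Xi$.

\begin{lemma}\label{lem:rot}
For every finite-dimensional subspace $\cF\subset\cR$ there is a finite-dimensional subspace $\cF'\subset\cR$ with the following property. Let $c\ne0$ be a constant, let $y\in\varrho\cF$ be a vector of any length, and let $E\in r^{-23}\cF$ be pointwise orthogonal to $(y,c\varrho\Xi)$. Then
$$
E=\Omega\,(y,c\varrho\Xi)
$$
for a rotation $\Omega$ with coefficients in $\varrho\cF'$.
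\end{lemma}

\begin{proof}
For $j=1,2$ let $\Xi^j=\sqrt6\,\big(ia_{j\alpha}\e^{i\varphi_\alpha}\big)_\alpha\in\cR$. By \eqref{eq:inverse},
\begin{equation}\label{eq:dual}
\Xi^j\cdot\Xi=0,\qquad \Xi^j\cdot\partial_l\Xi=r^{-7}\delta_{jl}.
\end{equation}
Write $E=(E',E'')$ in accordance with the two blocks, and put
$$
a=-c^{-1}r^{15}E'\in\varrho\cR,\qquad
\sK=\begin{pmatrix}0&a\otimes\Xi^1\\-\Xi^1\otimes a&0\end{pmatrix}.
$$
By \eqref{eq:dual}, $\partial_1(a\otimes\Xi^1)\,\Xi=-r^{-7}a$. Hence
$$
E-(\partial_1\sK)(y,c\varrho\Xi)=(0,\tilde E),\qquad \tilde E=E''+\partial_1(\Xi^1\otimes a)\,y\in r^{-23}\cR .
$$
The left-hand side is orthogonal to $(y,c\varrho\Xi)$, so $\tilde E\cdot\Xi=0$.

It remains to produce $\tilde E$ by a rotation of the second block. Write $a\wedge b=a\otimes b-b\otimes a$. If $a_j\cdot\Xi=0$, then $(a_j\wedge\Xi^j)\Xi=0$, and differentiating this identity gives
$$
\partial_j(a_j\wedge\Xi^j)\,\Xi=-r^{-7}a_j+(a_j\cdot\partial_j\Xi)\,\Xi^j\qquad\text{(no summation)}.
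$$
Choose
$$
a_1=-c^{-1}r^{15}\tilde E,\qquad a_2=r^7(a_1\cdot\partial_1\Xi)\,\Xi^1 .
$$
Both vectors lie in $\varrho\cR$ and are orthogonal to $\Xi$. Moreover, $a_2\cdot\partial_2\Xi=0$ by \eqref{eq:dual}. Therefore
$$
\big(\partial_1(a_1\wedge\Xi^1)+\partial_2(a_2\wedge\Xi^2)\big)\,c\varrho\Xi=-c\,r^{-15}a_1=\tilde E .
$$
All the coefficients were obtained from the entries of $y$ and $E$ by a fixed finite sequence of products, derivatives, multiplications by fixed functions, and linear combinations. They therefore lie in a finite-dimensional space that depends only on $\cF$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:driver}}
Lemma \ref{lem:rot} alone does not close the system. The coefficients of a rotation must be added to the unknowns, and these new unknowns require new rotations. We stop this process by adding a block that spans an arbitrarily large space of functions, while its energy consumption and the coefficients it requires stay fixed.

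\medskip

\noindent\emph{Step 1: the additional block.} For $k\ge2$, define $c_m>0$ by
$$
c_m^2=\frac1{km}\quad(1\le m\le k),\qquad c_0^2=1-\sum_{m=1}^kc_m^2 .
$$
Then $\sum c_m^2=\sum mc_m^2=1$. Let
$$
Z=(Z_0,\dots,Z_k),\qquad Z_m=c_m\,\varrho\,\Xi\otimes\Theta^{\otimes2m}.
$$
By \eqref{eq:tensor}, $\cE(Z)=\Lambda$ for every $k$. We take $U=(W,Z)$, with $W$ given by Proposition \ref{prop:balance}. In the rest of the proof, a \emph{fixed space} is a finite-dimensional space of functions that does not depend on $k$.

\medskip

\noindent\emph{Step 2: the equations for $Z_1,\dots,Z_k$.} Let $\hat Z=\Xi\otimes\Theta\otimes\Theta$, which is a unit vector. By \eqref{eq:fast}, the four tensors
\begin{gather*}
\cL(\varrho\Xi)\otimes\Theta\otimes\Theta,\qquad \varrho\Xi\otimes(\partial_t-\Delta)\Theta\otimes\Theta,\\
\sum_j\partial_j(\varrho\Xi)\otimes\partial_j\Theta\otimes\Theta,\qquad \sum_j\varrho\Xi\otimes\partial_j\Theta\otimes\partial_j\Theta
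\end{gather*}
belong to $r^{-23}\cR$. Let $\cG$ be the span of their scalar products with $\hat Z$. Let $\cG'$ be the span of the four tensors and of the tensors $f\hat Z$ with $f\in\cG$. These are fixed spaces, and $e\cdot\hat Z\in\cG$ for every $e\in\cG'$.

For $m\ge1$, call a function with values in the $m$-th block \emph{admissible} if it is a finite sum of terms
\begin{equation}\label{eq:term}
\pi\big(e\otimes\Theta^{\otimes(2m-2)}\big),\qquad e\in\cG',
\end{equation}
where $\pi$ permutes the last $2m$ tensor factors. By the Leibniz rule, $\cL Z_m$ is admissible.

Consider one term \eqref{eq:term}. The vector
$$
E=\Big(-e,\ \frac{c_m}{c_{m-1}}(e\cdot\hat Z)\,\Xi\Big)
$$
is orthogonal to $(c_m\varrho\hat Z,\,c_{m-1}\varrho\Xi)$. Lemma \ref{lem:rot} gives a rotation that maps the latter vector to $E$, with coefficients in a fixed space. Tensor this rotation with the identity on the remaining $2m-2$ factors. Then conjugate it by the orthogonal map $\pi\oplus I$, which leaves $(Z_m,Z_{m-1})$ unchanged. The result is a rotation with the same nonzero coefficients, and it maps $(Z_m,Z_{m-1})$ to
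$$
\Big(-\pi\big(e\otimes\Theta^{\otimes(2m-2)}\big),\ f\,\Xi\otimes\Theta^{\otimes(2m-2)}\Big),\qquad f\in\cG .
$$
This cancels the chosen term in block $m$. If $m\ge2$, the term created in block $m-1$ equals $f\hat Z\otimes\Theta^{\otimes(2m-4)}$, and so it is admissible.

We do this for every term, for $m=k,k-1,\dots,1$ in turn, and add up the rotations. We obtain a rotation $\Omega_1$, with coefficients in a fixed space, such that
\begin{equation}\label{eq:tower}
\cL Z+\Omega_1Z=(\cL Z_0+f\,\Xi,\,0,\dots,0),\qquad f\in\cG .
\end{equation}
Since $\Omega_1$ is antisymmetric, the scalar product of \eqref{eq:tower} with $Z$ gives
\begin{equation}\label{eq:tower2}
Z_0\cdot(\cL Z_0+f\,\Xi)=\cE(Z)=\Lambda .
\end{equation}

\medskip

\noindent\emph{Step 3: the equations for $W$ and $Z_0$.} Let $\beta=2c_0^{-2}\varrho^{-2}J\in\varrho\cP$ and $g_W=(\gamma,0,\dots,0)$, and put
$$
E=\Big(\cL W-g_W,\ \ \cL Z_0+f\,\Xi+\beta\cdot\nabla Z_0+\tfrac12(\dv\beta)Z_0\Big).
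$$
The entries of $E$ lie in a fixed subspace of $r^{-23}\cR$. Since $\frac12\beta|Z_0|^2=J$, it follows from \eqref{eq:tower2} and \eqref{eq:balance} that
$$
E\cdot(W,Z_0)=\cE(W)-\gamma+\Lambda+\dv J=0 .
$$
By Lemma \ref{lem:rot}, $-E=\Omega_2(W,Z_0)$ for a rotation $\Omega_2$ with coefficients in a fixed space. Extend $\Omega_1$ and $\Omega_2$ by zero to the whole of $U$, and write their sum as $\partial_1\sK_1+\partial_2\sK_2$. Let $\Pi$ be the orthogonal projection onto the block of $Z_0$, and let $g_0=(g_W,0)$. We have shown that
\begin{equation}\label{eq:closed}
\cL U+\beta\cdot\nabla\Pi U+\tfrac12(\dv\beta)\Pi U+(\partial_1\sK_1+\partial_2\sK_2)U=g_0 .
\end{equation}

\medskip

\noindent\emph{Step 4: the choice of $k$.} The entries of $\beta$, $\sK_1$ and $\sK_2$, and the elements of $F$, lie in a fixed subspace of $\varrho\cR$. For $k$ large, this subspace is contained in the span of the entries of $\varrho\Theta^{\otimes2k}$. As $\Xi$ has a nonzero constant entry, it is then contained in the span of the entries of $Z_k$. Fix such a $k$. There are linear forms $\lambda_j$, and linear maps $K_1,K_2$ with antisymmetric values, such that $\beta_j=\lambda_j(U)$ and $\sK_j=K_j(U)$. With $T_j(w)=\lambda_j(w)\Pi$ and $K_3=0$, equation \eqref{eq:closed} reads $\cL U+B_0(U,U)=g_0$. \qed

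\subsection{Bounds on the solution}
We have $|U|\le Cr^{-8}\le C|x|^{-4/3}$, and $|x|^{-4/3}\in L^2(\bt^3)$. By dominated convergence, $U$ is bounded and continuous on $\br$ with values in $L^2$. Lemma \ref{lem:glue} shows that it is a suitable Leray-Hopf solution satisfying the energy equality. In particular, $U\in L^2_{loc}(\br;H^1)$. Since $r^{14}\ge|\tau|$, it follows from \eqref{eq:fast} that
\begin{equation}\label{eq:Ubounds}
|U|\le C|t|^{-4/7},\qquad |\nabla U|\le C|t|^{-15/14}\qquad\text{for }0<|t|\le1,
\end{equation}
and that each derivative of $U$ is bounded for $|t|\ge1$.

\section{Concentration of energy}\label{sec:conc}

\subsection{The system}
Let $\kappa=6/13$ and $\ell(t)=|t|^\kappa$. What matters is that $3/7<\kappa<1/2$: the length $\ell$ is smaller than the size $|t|^{3/7}$ of the singular region and larger than the viscous length $|t|^{1/2}$. Define the vector field
$$
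b=\kappa\,\sigma\,\tau^5r^{-84}=\kappa\varrho\,\eta^5(\xi_1,\xi_2,\xi_3)\in\varrho\cP .
$$
Apply Theorem \ref{thm:driver} with $F=\{b_1,b_2,b_3\}$. Then $b_j=\mathsf l_j\cdot U$ for constant vectors $\mathsf l_j\in\br^{n_0}$. Put $\mathsf a=4\kappa^{-1}\mathsf l_1$. For an $\br^{n_0}$-valued function $u^0$ and a scalar function $v$, let
$$
D(u^0)v=\sum_j\Big((\mathsf l_j\cdot u^0)\,\partial_jv+\tfrac12(\mathsf l_j\cdot\partial_ju^0)\,v\Big).
$$
The unknown of our system is $u=(u^0,v,w,z)\in\br^{n_0}\times\br\times\br^{n_0}\times\br$, and the equations are
\begin{equation}\label{eq:system}
\begin{aligned}
\cL u^0+B_0(u^0,u^0)&=g_0,\\
\cL v+D(u^0)v&=\delta,\\
\cL w+B_0(u^0,w)-\partial_1(z^2)\,\mathsf a&=g_0,\\
\cL z+D(u^0)z-z\,\partial_1(\mathsf a\cdot w)&=0 .
\end{aligned}
\end{equation}
We take $\delta=1$ for Theorem \ref{thm:main} and $\delta=0$ for Theorem \ref{thm:second}.

This is a system of the form \eqref{eq:main}. That is clear for the terms involving $B_0$ and $D$. For the other two, regard $\mathsf a$ as a vector of the $w$-block and let $\mathsf e$ be the unit vector of the $z$-block. These two terms are given by \eqref{eq:B} with
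$$
T_1(u)=-z\,(\mathsf a\otimes\mathsf e+\mathsf e\otimes\mathsf a),\qquad K_1(u)=\tfrac12z\,(\mathsf e\otimes\mathsf a-\mathsf a\otimes\mathsf e).
$$
From now on $u^0=U$, and we write
$$
D=D(U)=b\cdot\nabla+\tfrac12\dv b .
$$
This operator is antisymmetric in $L^2$.

\subsection{Two linear estimates}
Let $\mathcal D$ be the space of smooth real functions with compact support in the open unit ball of $\br^3$. For $\psi\in\mathcal D$ and $0<|t|\le1$, define
$$
\psi^t(x)=\ell(t)^{-3/2}\psi\big(x/\ell(t)\big).
$$
Then $\|\psi^t\|=\|\psi\|$, and $\psi^t\to0$ weakly as $t\to0$. We also set $q=\partial_1(\mathsf a\cdot U)=4\kappa^{-1}\partial_1b_1$.

\begin{lemma}\label{lem:profile}
For $\psi\in\mathcal D$ and $0<|t|\le1$,
$$
\|(\cL+D)\psi^t\|+\|(4/\tau-q)\psi^t\|\le C_\psi|t|^{-12/13}.
$$
Moreover, $-C/\tau\le q\le4/\tau$ for $t>0$.
\end{lemma}

\begin{proof}
By \eqref{eq:dr},
$$
b_j=\frac\kappa\tau\,\eta^6\sin x_j,\qquad \partial_jb_j=\frac\kappa\tau\,\eta^6\big(\cos x_j-14|\xi|^{12}\xi_j^2\big)\qquad\text{(no summation)}.
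$$
This gives the bounds on $q$. For $|x|\le\ell(t)$ we have
$$
1-\eta^6=|\xi|^{14}\le|x|^{14}\tau^{-6}\le C|t|^{6/13}.
$$
Hence, on the support of $\psi^t$,
$$
\Big|b-\frac{\kappa x}t\Big|\le C|x||t|^{-7/13},\qquad \Big|\partial_jb_j-\frac\kappa t\Big|+\Big|q-\frac4\tau\Big|\le C|t|^{-7/13}.
$$
To conclude, note that $\partial_t\psi^t+\frac\kappa t\big(x\cdot\nabla\psi^t+\frac32\psi^t\big)=0$ and $\|\Delta\psi^t\|=|t|^{-12/13}\|\Delta\psi\|$.
\end{proof}

For functions on $\bt^3\times(0,1]$, let $\cX$ and $\cY$ be the Banach spaces with norms
\begin{align*}
\|y\|_\cX&=\sup_{0<t\le1}\big(\|y(t)\|+t^2\|\nabla y(t)\|\big)+\|t^2\Delta y\|_{L^2(0,1;L^2)},\\
\|f\|_\cY&=\|f\|_{L^1(0,1;L^2)}+\|t^2f\|_{L^2(0,1;L^2)} .
\end{align*}

\begin{lemma}\label{lem:linear}
Let $N(t)$ be a first order differential operator on scalar or vector functions, with coefficients smooth on $\bt^3\times(0,1]$, such that
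$$
(N(t)y,y)\ge0,\qquad \|N(t)y\|\le C\big(t^{-1}\|\nabla y\|+t^{-2}\|y\|\big).
$$
There is a bounded linear map $G_N:\cY\to\cX$ such that $y=G_Nf$ solves $\cL y+Ny=f$ and satisfies $\|y(t)\|\le\int_0^t\|f\|$.
\end{lemma}

\begin{proof}
Suppose first that $f$ vanishes for small $t$, and let $y$ be the strong solution that vanishes for small $t$. Testing with $y$ gives $\|y(t)\|\le\int_0^t\|f\|$. Testing with $-t^4\Delta y$ gives
$$
\frac{\rm d}{{\rm d}t}\big(t^4\|\nabla y\|^2\big)+t^4\|\Delta y\|^2\le2t^4\|f\|^2+Ct^2\|\nabla y\|^2+C\|y\|^2 .
$$
We have $Ct^2\|\nabla y\|^2\le Ct^2\|y\|\|\Delta y\|\le\frac12t^4\|\Delta y\|^2+C'\|y\|^2$. Hence $\|y\|_\cX\le C\|f\|_\cY$. The general case follows by density.
\end{proof}

By \eqref{eq:Ubounds}, the lemma applies to $N=D$.

\subsection{Absence of a compact attractor}
Let $\delta=1$. For $s\le t<0$, denote by $\mathcal U(t,s)$ the evolution operator of $\cL+D$. It preserves positivity, and its norm in $L^2$ is at most $\e^{-(t-s)}$. Thus
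$$
v(t)=\int_{-\infty}^t\mathcal U(t,s)1\dd s,\qquad t<0,
$$
solves $\cL v+Dv=1$ and is bounded in $L^2$. It is strictly positive by the maximum principle. By parabolic regularity it is smooth, and each of its derivatives is bounded for $t\le-1$.

Fix $\psi\in\mathcal D$ with $\psi\ge0$ and $\|\psi\|=1$. By Lemma \ref{lem:profile} and Duhamel's formula, there is $s\in(-1,0)$ such that
$$
\|\mathcal U(t,s)\psi^s-\psi^t\|\le\tfrac12\qquad\text{for all }t\in[s,0).
$$
Choose $\eps_0>0$ such that $v(s)\ge2\eps_0\psi^s$. By comparison, $v(t)\ge2\eps_0\,\mathcal U(t,s)\psi^s$, and so $(v(t),\psi^t)\ge\eps_0$. Therefore
\begin{equation}\label{eq:vconc}
\int_{|x|\le\ell(t)}v(x,t)^2\dd x\ge\eps_0^2\qquad\text{for }s\le t<0 .
\end{equation}

We now continue $v$ through $t=0$. Since $b\in L^2_{loc}(\br;H^1)$, we have $D\phi\in L^2_{loc}(\br;L^2)$ for every smooth $\phi=\phi(x)$. The equation then shows that $(v(t),\phi)$ has a limit as $t\uparrow0$. Hence $v(t)$ has a weak limit $v(0)$ in $L^2$. The restriction of $v(t)$ to $\{|x|>\ell(t)\}$ has the same weak limit. Together with \eqref{eq:vconc}, this gives
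\begin{equation}\label{eq:atom}
\liminf_{t\uparrow0}\int\chi\,v(t)^2\dd x\ge\int\chi\,v(0)^2\dd x+\eps_0^2\,\chi(0)
\end{equation}
for every continuous $\chi\ge0$.

For smooth $\phi$, the function $\phi+G_D\big(1-(\cL+D)\phi\big)$ belongs to $C([0,1];L^2)$ and solves the equation for $v$ with datum $\phi$. The $L^2$ distance between two such solutions does not increase. Letting $\phi\to v(0)$, we obtain a solution $v\in C([0,1];L^2)$ with datum $v(0)$. It is smooth for $t>0$, and it extends to a solution that is bounded in $L^2$ for all $t\geq0$.

By \eqref{eq:atom} and Lemma \ref{lem:glue},
$$
u=(U,v,U,0)
$$
is a bounded suitable Leray-Hopf solution of \eqref{eq:system} on $\br$. It has the regularity stated in Theorem \ref{thm:main}, and \eqref{eq:concentration} follows from \eqref{eq:vconc}.

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
By \eqref{eq:concentration}, the functions $|u(t)|^2$ with $-1\le t<0$ are not uniformly integrable. Hence the set $\mathcal C=\{u(t):-1\le t<0\}$ is not relatively compact in $H$. Since the system is autonomous, $\mathcal C\subset\Aw$.

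Let $\mathcal B=\{u(t):t\le-1\}$. For $t\in[-1,0)$ and $T\ge1$, the point $u(t)$ is reached in time $T$ by the classical solution issuing from $u(t-T)\in\mathcal B$. Thus $\mathcal C\subset S(T;\mathcal B)$ for all $T\ge1$. Every closed set that attracts $\mathcal B$ must therefore contain $\mathcal C$, and cannot be compact.
\end{proof}

\subsection{Failure of the semiflow property}
The energy that enters the singularity can be released again without violating the energy inequality.

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
With $\psi$ as above, let
$$
v_1=\psi^t-G_D\big((\cL+D)\psi^t\big),\qquad 0<t\le1 .
$$
This is well defined by Lemma \ref{lem:profile}. It solves $\cL v_1+Dv_1=0$, and $\|v_1(t)-\psi^t\|\to0$ as $t\downarrow0$. Continue $v_1$ as a solution for $t>1$, and set $v_1=0$ for $t\le0$. The function
$$
\tilde u=(U,\,v+\eps_0v_1,\,U,\,0)
$$
is weakly continuous and is a smoo solution for $t\ne0$. For every continuous $\chi$,
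$$
\lim_{t\downarrow0}\int\chi|\tilde u(t)|^2\dd x=\int\chi|u(0)|^2\dd x+\eps_0^2\,\chi(0).
$$
By \eqref{eq:atom} and Lemma \ref{lem:glue}, $\tilde u$ is a suitable Leray-Hopf solution. Hence $\tilde u(t)\in S(1+t;u(-1))$ for $t>0$, and $\|\tilde u(t)\|^2\to\|u(0)\|^2+\eps_0^2$ as $t\downarrow0$.

On the other hand, \ref{F2} and weak continuity give $S(1;u(-1))=\{u(0)\}$. By \eqref{eq:EI} with $s=0$, every element of $S(t;u(0))$ has squared norm at most $\|u(0)\|^2+t\|g\|^2$. So $\tilde u(t)\notin S(t;u(0))$ for small $t>0$.
\end{proof}

\section{Infinite dimension}\label{sec:dim}

\noindent We now use the last two equations of \eqref{eq:system}. They involve neither $v$ nor $\delta$, and they have the solution $(w,z)=(U,0)$. After the singular time, $z$ feels the potential $q\approx4/t$. This allows it to grow from zero, with an arbitrary profile, at the expense of the energy of $w$.

\begin{proposition}\label{prop:funnel}
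For every $k$ there is a family of solutions $(w,z)\in C([0,1];L^2)$ of the last two equations in \eqref{eq:system}, with $u^0=U$, that are smooth for $t>0$, start from $(U(0),0)$, and whose values at time $1$ form a $k$-cell.
\end{proposition}

\begin{proof}
Let $m(t)=\sinh^4t$, so that $m'/m=4/\tau$. Substitute
$$
w=U+m\,\omega,\qquad z=m\,\zeta,\qquad y=(\omega,\zeta).
$$
The equations become
\begin{equation}\label{eq:y}
\cL y+Ny=m\,Q(y,y),
\end{equation}
where
\begin{gather*}
Ny=\big(B_0(U,\omega)+(4/\tau)\,\omega,\ \ D\zeta+(4/\tau-q)\,\zeta\big),\\
Q(y,\tilde y)=\big(2\zeta\,\partial_1\tilde\zeta\;\mathsf a,\ \ \zeta\,\partial_1(\mathsf a\cdot\tilde\omega)\big).
\end{gather*}
By \eqref{eq:cancel}, \eqref{eq:Ubounds} and Lemma \ref{lem:profile}, $N$ satisfies the assumptions of Lemma \ref{lem:linear}.

\medskip

\noindent\emph{Step 1: the linear problem.} For $\psi\in\mathcal D$, put
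$$
y^0_\psi=(0,\psi^t)-G_N\big((\cL+N)(0,\psi^t)\big).
$$
By Lemma \ref{lem:profile}, this is a well-defined element of $\cX$, and it depends linearly on $\psi$. It solves $\cL y+Ny=0$, and $\|y^0_\psi(t)\|\to\|\psi\|$ as $t\downarrow0$.

On each interval $[s,1]$ with $s>0$ we have $\|(\partial_t-\Delta)y^0_\psi\|\le C_s\|y^0_\psi\|_{H^1}$. By the backward uniqueness theorem for this inequality \cite{BT}, if $y^0_\psi(1)=0$, then $y^0_\psi$ vanishes on $(0,1]$, and so $\psi=0$. Fix a $k$-dimensional subspace $\mathcal D_k\subset\mathcal D$. There are then constants $c_k,C_k>0$ such that
\begin{equation}\label{eq:inj}
c_k\|\psi\|\le\|y^0_\psi(1)\|\le\|y^0_\psi\|_\cX\le C_k\|\psi\|\qquad\text{for all }\psi\in\mathcal D_k .
\end{equation}

\medskip

\noindent\emph{Step 2: the nonlinear problem.} Since $H^2(\bt^3)\subset L^\infty(\bt^3)$ and $m\le Ct^4$ on $(0,1]$,
$$
\|m\,Q(y,\tilde y)\|_\cY\le C\|t^2y\|_{L^2(0,1;H^2)}\sup_{0<t\le1}t^2\|\nabla\tilde y(t)\|\le C\|y\|_\cX\|\tilde y\|_\cX .
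$$
Let $\psi\in\mathcal D_k$ with $\|\psi\|\le\eps$, where $\eps$ is small. By the contraction principle, the equation
$$
y=y^0_\psi+G_N\big(m\,Q(y,y)\big)
$$
has a unique solution $y_\psi$ in the ball of radius $2C_k\eps$ of $\cX$. The map $\psi\mapsto y_\psi$ is Lipschitz, and
$$
\big\|y_\psi-y_{\tilde\psi}-y^0_{\psi-\tilde\psi}\big\|_\cX\le CC_k^2\,\eps\,\|\psi-\tilde\psi\| .
$$
By \eqref{eq:inj}, after decreasing $\eps$, the map $\psi\mapsto y_\psi(1)$ is bi-Lipschitz on the closed ball of radius $\eps$ of $\mathcal D_k$.

Each $y_\psi$ is a strong solution of \eqref{eq:y} for $t>0$, and so it is smooth there. Finally, $\|m(t)y_\psi(t)\|\le Ct^4$, so the corresponding pair $(w,z)$ tends to $(U(0),0)$ in $L^2$ as $t\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
Let $\delta=1$. For $(w,z)$ as in Proposition \ref{prop:funnel}, the function $(U,v,w,z)$ solves \eqref{eq:system} on $(0,1]$. It is smooth there and is continuous in $H$ up to $t=0$, where it equals $u(0)$. It therefore satisfies the energy equality on $[0,1]$, and by \ref{F1} it can be continued for $t>1$. Hence $S(1;u(0))$ contains a $k$-cell for every $k$.

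Now take any solution occurring in the definition of $S(1;u(0))$, and extend it by $u$ for $t\le0$. Inequality \eqref{eq:EI} holds up to time $0$ and from time $0$, so the result is a bounded Leray-Hopf solution on $\br$. Thus $S(1;u(0))\subset\Aw$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:second}]
Let $\delta=0$. Extend each pair $(w,z)$ of Proposition \ref{prop:funnel} by $(U,0)$ for $t\le0$. Then $(U,0,w,z)$ is bounded and continuous in $H$ on $(-\infty,1]$, and it is a smooth solution of \eqref{eq:system} for $t\neq0$. By Lemma \ref{lem:glue}, it satisfies \eqref{eq:EI} and \eqref{eq:LEI} with equality. The values of these solutions at time $1$ form a $k$-cell.
\end{proof}

\begin{remark}
The proof relies on the fact that, in \eqref{eq:B}, some components can transport or rotate others with no reaction on themselves. It also relies on the freedom to choose $n$, which is very large and which we have not estimated. Neither is available for the Navier-Stokes equations, for which \ref{Q1}--\ref{Q3} with a steady force remain open.
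\end{remark}

\end{document}
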